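\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\silt}{\operatorname{silt}}

\title{Silting quivers as derived invariants for surface algebras and gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amiot and Grimeland classified the surface algebras of a marked surface up to derived equivalence by a weight, taken up to homeomorphism. Their theorem has since been extended to all gentle algebras. We show that the derived category can be replaced in this classification by a directed graph.

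The main result says that two gentle algebras of finite global dimension are derived equivalent if and only if their silting quivers are isomorphic. One connected component of the quiver suffices, and every isomorphism between components is induced by a derived equivalence. The same holds for smooth and proper graded gentle algebras with silting objects.

We also prove that, for arbitrary gentle algebras, the poset of silting objects together with the finiteness of the global dimension is a complete derived invariant.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the derived category of a surface algebra is needed to recover its weight.

Let $(S,M)$ be an unpunctured marked surface which is not a disc. David-Roesler and Schiffler \cite{DS} attach a gentle algebra of global dimension at most $2$ to each triangulation $\Delta$ with an admissible cut $d$. Evaluating $d$ on a set $\epsilon$ of generators of $\pi_1(S)$ gives a weight $w^\epsilon(\Delta,d)$. Amiot and Grimeland \cite{AGr} proved that two such surface algebras are derived equivalent exactly when an orientation preserving homeomorphism of $(S,M)$ matches their weights.

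In later work the role of the weight is played by a line field. Every graded gentle algebra has a marked surface with a line field \cite{HKK,LP,OPS}. This is a complete derived invariant for gentle algebras, by Amiot--Plamondon--Schroll \cite{APS} and Opper \cite{Op}. It is also complete for smooth and proper graded gentle algebras, by Jin--Schroll--Wang \cite{JSW}. All of these theorems recover the surface from a linear triangle equivalence.

The \emph{silting quiver} of an algebra $A$, introduced by Aihara and Iyama \cite{AI}, has the silting objects of $\per A$ as vertices and the irreducible left mutations as arrows. We regard it as an abstract directed graph. Thus an isomorphism of silting quivers is not assumed to respect shifts, direct summands or morphisms. Our main theorem is the following.

\begin{theorem*}
Let $A$ and $A'$ be connected gentle algebras of finite global dimension or, more generally, connected smooth and proper graded gentle algebras which have silting objects. Then the following are equivalent.
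\begin{itemize}
\item[(1)] There is a triangle equivalence $\per A\simeq\per A'$.
\item[(2)] There is an orientation preserving homeomorphism between the marked surfaces of $A$ and $A'$ which matches the line fields up to homotopy.
\item[(3)] The silting quivers of $A$ and $A'$ are isomorphic.
\item[(4)] Some connected component of the silting quiver of $A$ is isomorphic to some connected component of the silting quiver of $A'$.
\end{itemize}
Moreover, every isomorphism as in (4) is induced by a triangle equivalence.
\end{theorem*}

The equivalence of (1) and (2) is the known classification. What is new is the implication $(4)\Rightarrow(2)$ and the last assertion. Their proof does not use $(1)\Rightarrow(2)$. In particular, the weight of a surface algebra is determined up to homeomorphism by its silting quiver.

Finite global dimension cannot simply be dropped, because the field $\Bbbk$ and the algebra $\Bbbk[\varepsilon]/(\varepsilon^2)$ have the same silting objects up to relabelling, namely the shifts of the algebra. We show that finiteness of the global dimension is the only information that the partial order on silting objects can miss.

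\begin{theorem*}
Two connected gentle algebras are derived equivalent if and only if their posets of silting objects are isomorphic and their global dimensions are both finite or both infinite.
\end{theorem*}

The second condition is needed for at most one pair of derived equivalence classes for each number of simple modules, see Theorem~\ref{infinite}. We leave two questions open: whether the quiver can replace the poset in infinite global dimension, and whether the undirected graph already determines the derived equivalence class.

Several earlier results are close in spirit. Korkmaz and Papadopoulos \cite{KP} proved that automorphisms of flip graphs of punctured surfaces come from homeomorphisms. Aihara and Kase \cite{AK,Ka} studied what the support $\tau$-tilting poset remembers about an algebra, and the idea of reading arrows from its polygons appears there. Chang and Wu \cite{CW} study the reconstruction of a graded surface from its derived Picard group. Our configurations are the S-graphs of \cite{HKK}, whose flips are studied in \cite{CHQ}. The last step of our reconstruction is Whitney's argument for line graphs \cite{Wh}.

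Section~\ref{background} translates silting mutation into a move on configurations. Section~\ref{invariant} recovers a configuration from the silting quiver and proves the main theorem. Section~\ref{secinfinite} treats infinite global dimension. In Section~\ref{secsurface} we return to surface algebras and give an example.

\section{Silting objects and surfaces}\label{background}

The field $\Bbbk$ is algebraically closed. Throughout, $A$ is a connected finite dimensional graded gentle algebra, viewed as a dg algebra with zero differential. We assume that $A$ is smooth or concentrated in degree zero. In degree zero, smoothness means finite global dimension, and then $\per A=\mathcal D^b(A)$.

\subsection{Silting mutation}

We recall some facts from \cite[Section 2]{AI}. A basic object $T$ of $\per A$ is \emph{silting} if it generates $\per A$ and $\Hom(T,T[i])=0$ for $i>0$. The classes of its indecomposable summands form a basis of $K_0(\per A)$. The set $\silt A$ of silting objects is partially ordered by
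\[T\geq V\iff \Hom(T,V[i])=0\text{ for all }i>0.\]
We have $T\geq V\geq T[1]$ if and only if $V$ is the cone of a morphism in $\add T$. In that case we call $V$ \emph{two-term} with respect to $T$.

Let $J$ be a set of indecomposable summands of $T$, and let $U$ be the sum of the others. The mutation $\mu_JT$ is obtained by replacing each $x\in J$ by the cone of its minimal left $\add U$-approximation. It is again silting. For $J=\{x\}$ we write $\mu_xT$, with exchange triangle
\[x\to B\to x^*\to x[1].\]
The operation $\mu_x$ has an inverse, given by right approximations. The silting quiver, whose arrows are the $T\to\mu_xT$, is the Hasse quiver of $\silt A$. If $T>V$, then $\mu_xT\geq V$ for some $x$.

We call the indecomposable summands of $T$ its \emph{labels}. Along the arrow $T\to\mu_xT$ we identify $x$ with $x^*$, and every other summand with itself. At $T$, each label $x$ then gives one outgoing arrow $x^+$ and one incoming arrow $x^-$. A directed path of length two is \emph{straight} if its two arrows have the same label.

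\begin{lemma}\label{order}
\begin{itemize}
\item[(a)] A path $T_0\to T_1\to T_2$ is straight if and only if $T_2\not\geq T_0[1]$.
\item[(b)] The object $\mu_JT$ is the meet of the $\mu_xT$ with $x\in J$. In particular $T[1]$ is the meet of all the $\mu_xT$. If $T\geq V\geq\mu_JT$, then $U$ is a summand of $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the labels differ, the new summand of $T_2$ is the cone of a morphism from a summand of $T_0$ to a two-term object. Hence it is two-term. If both labels are $x$, then $0\neq\Hom(x^*,x[1])$ embeds in $\Hom(x^{**},x[2])$.

(b) For $V\leq T$, we have $V\leq\mu_JT$ if and only if every morphism $x\to V$ with $x\in J$ factors through $\add U$. By Nakayama's lemma, this holds if and only if for each $x\in J$ every such morphism factors through $\add(T/x)$. The latter says that $V\leq\mu_xT$. Finally, if $T\geq V\geq\mu_JT$, then $U\oplus V$ has no positive self-extensions, so $U\in\add V$.
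\end{proof}

\subsection{Dissections and configurations}

The algebra $A$ has a compact oriented surface with marked points on each boundary component, a finite set of punctures, and a line field \cite{HKK,LP,OPS}. There are no punctures exactly when $A$ is smooth.

A \emph{dissection} is a family of arcs between marked points, without interior intersections, which cuts the surface into polygons. Each polygon must contain either one boundary segment or one puncture, but not both. If the arcs are graded, each corner between two arcs has a degree.

We use the following description, see \cite[Section 5]{APS} and \cite{OPS,CS}, and \cite{HKK,LP,CJS,JSW} for the graded case.

\begin{theorem}\label{model}
The silting objects of $\per A$ are the graded dissections all of whose corners have degree $\leq0$. The graded algebra $E(T)=\bigoplus_i\Hom(T,T[i])$ has the arcs of $T$ as vertices and the corners as arrows. Its relations are the products of two consecutive corners of a polygon.

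If $A$ is smooth, the degrees of the corners determine the line field up to homotopy. In this case there is a triangle equivalence $\per A\simeq\per E(T)$ sending the summands of $T$ to the corresponding projectives.
\end{theorem}

\begin{definition}
A \emph{configuration} consists of a set $H$ of \emph{slots}, a permutation $s$ of $H$, and finitely many pairwise disjoint two-element subsets of $H$, called \emph{arcs}. The two elements of an arc are its \emph{sides}. Infinite orbits of $s$ are called \emph{lines}, and finite orbits are called \emph{circles}. On a line, we say that $s^jh$ is \emph{above} $h$ for $j>0$.
\end{definition}

The configuration of a silting object $T$ has one orbit for each polygon. We list the sides of the polygon in the direction of the arrows of $E(T)$. Two sides separated by a corner of degree $-j$ are placed in slots $h$ and $s^{j+1}h$.

A polygon with a boundary segment gives a line. A punctured polygon gives a circle, whose length is up to sign the winding number around the puncture, and so does not depend on $T$. The configuration is connected and contains a line. It determines $E(T)$, and it determines the marked surface by gluing polygons.

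An arc $\{h,s^\ell h\}$ with $\ell>0$, lying on a line, is a \emph{loop of length $\ell$}. It \emph{encloses} the slots between its sides. An arc is \emph{special} if one of its sides lies on a circle of length $1$.

\begin{lemma}\label{proper}
No arc has the form $\{h,sh\}$. For every loop, there is an arc with exactly one side enclosed by it.
\end{lemma}

\begin{proof}
Given a side, pass to the next side of its orbit, if there is one, and then to the other side of that arc. Iterating this partial map $\rho$ traces out the non-zero paths of $E(T)$. As $E(T)$ is finite dimensional, $\rho$ has no periodic point.

An arc $\{h,sh\}$ would give $\rho(h)=h$. If the second assertion failed for a loop, $\rho$ would map the set formed by its lower side and the enclosed sides into itself.
\end{proof}

\subsection{Mutation of configurations}

For arcs $x\neq y$ of $T$ put
\[a_T(x,y)=|sx\cap y|\qquad\text{and}\qquad\lambda_T(x,y)=\nu_x\nu_y\,a_T(x,y)^2,\]
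where $\nu_x=2$ if $x$ is special and $\nu_x=1$ otherwise. If $x$ or $y$ is special, then $a_T(x,y)\leq1$. Hence $\lambda_T(x,y)\in\{0,1,2,4\}$.

\begin{lemma}\label{rule}
Let $x=\{h,h'\}$. The configuration of $\mu_xT$ is obtained by replacing $x$ by $sx$ and moving the other sides as follows.
\begin{itemize}
\item If $x$ is not special, a side in the slot $sh$ moves to $h'$, and a side in the slot $sh'$ moves to $h$.
\item If $sh'=h'$, a side in the slot $sh$ moves to $h$.
\end{itemize}
The same rule with $s^{-1}$ in place of $s$ describes $\mu_x^{-1}$. We have $a_{\mu_xT}(y,x)=a_T(x,y)$, and $y$ occurs $\nu_xa_T(x,y)$ times in the middle term of the exchange triangle of $x$.
\end{lemma}

\begin{proof}
If $x$ is not special, then $sx\cap x=\emptyset$ by Lemma~\ref{proper}. The minimal left approximation of $x$ is then the sum of the arrows of degree zero starting at $x$. If $x$ is special, it has an arrow $\varepsilon$ of degree zero to itself. The approximation then consists of the other arrow of degree zero starting at $x$, if there is one, and its composite with $\varepsilon$. This gives the multiplicities.

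The cone is obtained by sliding each end of $x$ along the target of the corresponding component of the approximation \cite{OPS,CS}. Suppose that $x$ is not special. The corner following $h$ and the corner preceding $h'$ lie at the same end of $x$.

If $sh$ is empty, this end stays in place and its grading is shifted. The distance from $h$ to the next side drops by one, and the distance from the previous side to $h'$ grows by one.

If $sh$ is a side of $y$, this side passes to the polygon of $h'$. The corner into it has the degree of the old corner into $h'$, and the corner from it to $x^*$ has degree zero. The corner out of $x^*$ has the degree of the old corner out of $y$. These are the stated moves.

For special $x$ both ends slide along the same arc, and the same computation applies. The remaining assertions follow from the rule.
\end{proof}

\begin{lemma}\label{sides}
Let $x\neq y$ be labels of $T$ and let $W=\mu_{\{x,y\}}T$. The path from $T$ with labels $x,y,x,\dots$ stays $\geq W$ until it reaches $W$. It is the only directed path starting with $x^+$ which does so. It reaches $W$ after $2$, $3$ or $4$ steps if $\lambda_T(x,y)$ is $0$, $1$ or $2$ respectively, and never if $\lambda_T(x,y)=4$.
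\end{lemma}

\begin{proof}
Write the path as $T_0\to T_1\to\cdots$, and let $U$ be the sum of the other summands of $T$. Suppose $T_i>W$ with $i\geq1$. There is an arrow $T_i\to V$ with $V\geq W$. Any such $V$ contains $U$ and satisfies $V\geq T[1]\geq T_{i-1}[1]$. So $V=T_{i+1}$ by Lemma~\ref{order}.

Write $T_i=U\oplus x_i\oplus x_{i+1}$, with $x_0=x$ and $x_1=y$. By Lemma~\ref{rule}, modulo the classes of the summands of $U$ we have
\[[x_{i+1}]=m_i[x_i]-[x_{i-1}],\]
where $m_i$ alternates between $\nu_xa_T(x,y)$ and $\nu_ya_T(x,y)$. The pair of classes $\{-[x],-[y]\}$ is first reached after the stated number of steps.

This pair characterizes $W$ among the objects between $W$ and $T$. Indeed, let $V$ be such an object, and write it as the cone of a radical morphism $f:P_1\to P_0$ in $\add T$. Since $\Hom(V,V[1])=0$, every morphism $P_1\to P_0$ has the form $uf+fv$. So $P_1$ and $P_0$ have no common summand (compare \cite[Proposition 2.5]{AIR}). If $V$ has the above classes, then $P_0\in\add U$, and hence $V\leq W$.
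\end{proof}

\section{A combinatorial derived invariant}\label{invariant}

Let $\varphi$ be an isomorphism between connected components of the silting quivers of $A$ and $A'$. Through the outgoing arrows, $\varphi$ gives a bijection between the labels of $T$ and those of $\varphi T$. We give corresponding labels the same name.

We say that $\varphi$ \emph{respects labels} if these bijections are compatible with the identifications along arrows, and $\lambda_T=\lambda_{\varphi T}$ for all $T$. In that case $\varphi(\mu_x^jT)=\mu_x^j(\varphi T)$ for all $j\in\mathbb Z$.

\subsection{Recovering the labels}

\begin{proposition}\label{poset}
An isomorphism of posets $\silt A\to\silt A'$ respects labels on every component.
\end{proposition}

\begin{proof}
By Lemma~\ref{order}, it preserves the objects $\mu_JT$, the shift, and straight paths. For $y\neq x$, the arrow $y^+$ at $\mu_xT$ is the only outgoing arrow whose target is $\geq\mu_{\{x,y\}}T$. The numbers $\lambda_T$ are given by Lemma~\ref{sides}.
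\end{proof}

The quiver carries less information, since the paths of Lemma~\ref{sides} may never reach $W$. Nevertheless we have the following result.

\begin{proposition}\label{quiver}
If $A$ and $A'$ are smooth, every isomorphism between components of their silting quivers respects labels.
\end{proposition}

\begin{proof}
There are no circles, so $\lambda_T=a_T^2$. We show that the straight paths, the numbers $a_T$ and the identifications of labels can all be read from the quiver. Put $\sigma_T(x,y)=a_T(x,y)+a_T(y,x)$.

\medskip
\textit{Step 1: Short cycles.} A \emph{short cycle} is a pair of directed paths, its \emph{branches}, with the same source, the same target and different first arrows, one of length $2$ and the other of length $2$ or $3$.

Let the source be $T$ and the target $V$. Suppose that the first arrows are $x^+$ and $y^+$, and that the branch starting with $y^+$ has length $2$. As $V\leq\mu_xT$, the object $x$ is not a summand of $V$. So $V=\mu_x\mu_yT$, and Lemmas~\ref{order} and~\ref{sides} give $V=\mu_{\{x,y\}}T$. Both branches are therefore the alternating paths of Lemma~\ref{sides}.

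Hence a short cycle starting with $x^+,y^+$ exists if and only if $\sigma_T(x,y)\leq1$. It is then unique, and its branch starting with $x^+$ has length $2+a_T(x,y)$. Dually, a short cycle ending at $T$ with $x^-,y^-$ exists if and only if $\sigma_T(x,y)\leq1$.

\medskip
\textit{Step 2: Open paths.} Call a directed path of length two \emph{open} if it lies on no branch of a short cycle. Straight paths are open. For $x\neq y$, the path $(y^-,x^+)$ through $T$ is open if and only if $\sigma(x,y)\geq2$ both at $\mu_y^{-1}T$ and at $\mu_xT$.

For $x=\{h,h'\}$, write $x\prec y$ if $y=\{s^ih,s^jh'\}$ with $i,j\in\{1,2\}$. This relation has no cycles, because related arcs lie on the same lines and the sum of the heights of their sides increases. Call two arcs \emph{tight} if they are the loops $\{0,2\}$ and $\{1,3\}$ in some numbering of a line by consecutive integers. A tight arc is not related by $\prec$ to any third arc, in either direction, since the slots that would be needed are occupied.

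By Lemma~\ref{rule}, $\sigma_{\mu_xT}(x,y)$ counts the sides of $y$ in $sx\cup s^2x$, except that a side enclosed by $x$ counts twice when $x$ is a loop of length $2$. By Lemma~\ref{proper}, this number is at least $2$ exactly when $x\prec y$, or $x$ is a loop of length $2$ enclosing a side of $y$.

Dually, $\sigma_{\mu_y^{-1}T}(x,y)\geq2$ exactly when $x\prec y$, or $y$ is a loop of length $2$ enclosing a side of $x$. Therefore
\[(y^-,x^+)\text{ is open}\iff x=y,\ \text{ or }x\prec y,\ \text{ or }x,y\text{ are tight}.\]

\medskip
\textit{Step 3: Straight paths.} Let $\Gamma_T$ be the bipartite graph whose vertices are the incoming and outgoing arrows at $T$, and whose edges are the open paths. The straight paths form a perfect matching of $\Gamma_T$.

A tight pair gives a connected component of $\Gamma_T$ which is a complete bipartite graph on $2+2$ vertices. Every other component has only one perfect matching, because $\prec$ has no cycles. So the tight components can be recognized, and it remains to find the matching on them.

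Let $y=\{0,2\}$ and $x=\{1,3\}$. By Lemma~\ref{rule}, the two arcs are again tight in $\mu_yT$ and in $\mu_x^{-1}T$. In $\mu_xT$ and in $\mu_y^{-1}T$, the mutated arc encloses a side of a loop of length $3$, and so is not tight.

Thus exactly two of the four arrows lie in a tight component at their other endpoint, namely $y^+$ and $x^-$. These two have different labels, which determines the matching.

\medskip
\textit{Step 4: The numbers $a_T$.} If $\sigma_T(x,y)\leq1$, then Step 1 gives $a_T(x,y)$ and $a_T(y,x)$. If the pair is tight, Step 3 identifies the lower loop $y$, and we have $a_T(y,x)=2$ and $a_T(x,y)=1$. In all other cases $(a_T(x,y),a_T(y,x))$ is one of $(1,1)$, $(2,0)$ and $(0,2)$.

Among these, we claim that $(2,0)$ occurs exactly when the path $(x^-,y^+)$ is a whole branch of a short cycle. Put $V=\mu_x^{-1}T$, so that $a_V(x,y)=a_T(y,x)$. By Step 1, the path is a branch if and only if $a_T(y,x)=0$ and $a_V(y,x)\leq1$. The first condition singles out the case $(2,0)$. In that case $y=sx$, and the second condition holds because $y\neq s^{-2}x$.

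\medskip
\textit{Step 5: Identification of labels along $T\to\mu_xT$.} Step 3 identifies the label $x$ at $\mu_xT$. Let $y\neq x$. Suppose that $\sigma_T(x,y)\leq1$, or that $(y^-,x^+)$ is not open. Then a short cycle contains $x^+$ and one of $y^\pm$. Its other arrow at $\mu_xT$ has label $y$, which identifies this label.

We show that at most one $y$ is left over, so that it is identified by elimination. This is clear if $x$ is tight. Otherwise a remaining $y$ satisfies $x\prec y$ and $\sigma_T(x,y)\geq2$. Then $a_T(x,y)\geq1$, since otherwise $y=s^2x$ and $y=s^{-1}x$.

Two such arcs $y$ would both have $a_T(x,y)=1$, and hence $a_T(y,x)\geq1$. Together with $x\prec y$, this forces $x$ to be a loop and $y$ to contain the slot just below the upper side of $x$. Only one arc contains that slot.
\end{proof}

\subsection{Sliding an arc}

We call $T$ \emph{normal} if every circle of its configuration carries a single side, and the other side of that arc lies on a line. If $A$ is smooth, every silting object is normal. An arc of a normal $T$ is of one of three types:
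\begin{itemize}
\item \emph{plain}, if it joins two different lines;
\item a loop;
\item \emph{pending of order $m$}, if it joins a line to a circle of length $m$.
\end{itemize}
The special arcs are the pending arcs of order $1$. Two arcs are \emph{adjacent} if they have sides on a common line.

For $j\geq1$, let $c_j(x,y)$ be the number of sides $h$ of $x$ which lie on a line and satisfy $s^jh\in y$. For $j\leq0$ put $c_j(x,y)=0$. For $x\neq y$ and $j\in\mathbb Z$ put
\[e_j(x,y)=a_{\mu_x^{j-1}T}(x,y).\]
We say that $x$ \emph{meets} $y$ at time $j$ if $e_j(x,y)\neq0$.

\begin{lemma}\label{sliding}
Let $T$ be normal, $x\neq y$ and $j\geq1$.
\begin{itemize}
\item[(a)] If $x$ is plain or special, then $e_j(x,y)=c_j(x,y)$.
\item[(b)] If $x$ is pending of order $m\geq2$, then $e_j(x,y)=c_j(x,y)+c_{j-m+1}(x,y)$.
\item[(c)] If $x=\{h,s^\ell h\}$ is a loop, then $e_j(x,y)=|y\cap\{s^{\ell+j}h,\,s^{\bar\jmath}h\}|$, where $1\leq\bar\jmath\leq\ell-1$ and $\bar\jmath\equiv j$ modulo $\ell-1$.
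\end{itemize}
The times $j\leq0$ are described in the same way by the sides below $x$ or enclosed by $x$. In particular, $x$ and $y$ are adjacent if and only if $x$ meets $y$ at some time.
\end{lemma}

\begin{proof}
We iterate Lemma~\ref{rule}. A side above $x$ on a line does not move until $x$ reaches it. In case (a) it is then left below $x$. In case (b) it enters the circle just behind the side of $x$. It is met again $m-1$ steps later, and is then left on the line below $x$. In case (c) a side met by the upper side of $x$ is left below $x$, while each step rotates the contents of the $\ell-1$ enclosed slots.
\end{proof}

\begin{proposition}\label{reconstruct}
Suppose that $\varphi$ respects labels. Suppose also that $T$ and $T'=\varphi T$ are normal and have the same pending arcs, with the same orders. Then the bijection between their labels is induced by an isomorphism of configurations.
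\end{proposition}

\begin{proof}
The case of a single arc is trivial, so assume that there are at least two.

\medskip
\textit{Step 1: The numbers $c_j$ agree.} The special arcs are the same on both sides, and mutation does not change them. Hence $\varphi$ preserves the numbers $a$, and so the numbers $e_j$.

By Lemmas~\ref{proper} and~\ref{sliding}, the loops are the arcs $x$ for which some sequence $e_j(x,y)$ is not eventually zero. For a loop of length $\ell$, these sequences are eventually periodic. Their least common period is $\ell-1$, because some arc has exactly one side enclosed by $x$. The periodic parts give the positions of the enclosed sides, and what remains gives the positions of the sides above $x$.

This determines all $c_j(x,y)$ when $x$ is a loop, including the case $y=x$. For the other arcs we use parts (a) and (b) of Lemma~\ref{sliding}.

\medskip
\textit{Step 2: Two graphs.} Replace each circle by a new line carrying its one side. Let $G$ be the simple graph with the slots as vertices and the sets $s^jx$ as edges. Define $G'$ in the same way from $T'$.

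By Step 1, the numbers $|s^ix\cap s^jy|$ agree for $T$ and $T'$. So $s^jx\mapsto s^jx$ is a well defined bijection between the edges of $G$ and $G'$. It preserves adjacency and non-adjacency of edges.

The permutation $s$ acts transitively on the connected components of $G$. Hence either all components are infinite, or each meets every line exactly once. The same alternative holds for $G'$, with the same outcome.

\medskip
\textit{Step 3: Stars correspond to stars.} Three pairwise adjacent edges form either a triangle or a \emph{star}, that is, they have a common vertex. We show that a star cannot correspond to a triangle.

Suppose first that the components are infinite. Then some edge has exactly one end among the four vertices of the star. It is adjacent to one or three edges of the star. But any further edge is adjacent to an even number of edges of a triangle.

Suppose now that the components are finite. Then there are no loops, and the lines can be numbered so that both sides of each arc have the same height. The differences of heights agree for $T$ and $T'$. A pending arc lies in no triangle. So we only have to consider three arcs $x,y,z$ which are plain in both configurations, any two of which share exactly one line.

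Their heights are distinct, say increasing in this order. Apply $\mu_x$ until $x$ has just passed $y$. This moves one side of $y$ to the other line of $x$, and does not move $z$. In the case of a star, $y$ and $z$ are then no longer adjacent. In the case of a triangle, they are still adjacent. The new silting objects are normal, so $\varphi$ preserves adjacency of their arcs by Lemma~\ref{sliding}. The claim follows.

\medskip
\textit{Step 4: The bijection on slots.} Let $v$ be a vertex of $G$ of degree at least two. By Step 3, the images of the edges through $v$ have exactly one common vertex. By symmetry, this defines a bijection between the vertices of degree at least two which preserves incidence. It extends to all vertices, and the extension is unique unless a component is a single edge.

If the components are infinite, uniqueness shows that the bijection commutes with $s$. If they are finite, we choose the bijection on one component and extend it so that it commutes with $s$. In both cases it sends each arc to the arc with the same label.

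Finally, of the two lines of a pending arc, the new one is the only one carrying no other side. So the new lines correspond, and we can replace them by the original circles.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Let $A$ and $A'$ be connected, smooth and proper graded gentle algebras which have silting objects. Then statements (1)--(4) of the introduction are equivalent. For every isomorphism $\varphi$ between components of the silting quivers, there is a triangle equivalence $F:\per A\to\per A'$ with $FT\simeq\varphi T$ for all $T$ in the component.
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is proved in \cite{HKK,LP}, and $(1)\Rightarrow(3)\Rightarrow(4)$ is clear.

Let $\varphi$ be as in (4), and let $T$ be a vertex of its domain. By Proposition~\ref{quiver}, $\varphi$ respects labels. There are no circles, so Proposition~\ref{reconstruct} gives an isomorphism between the configurations of $T$ and $\varphi T$.

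Matching the polygons of the two dissections gives an orientation preserving homeomorphism of marked surfaces. It preserves the degrees of all corners, so it matches the line fields by Theorem~\ref{model}. This proves (2).

We also obtain an isomorphism $E(T)\simeq E(\varphi T)$ of graded algebras. By Theorem~\ref{model}, it gives a triangle equivalence $F$ which sends each summand of $T$ to the summand of $\varphi T$ with the same label. Both $F$ and $\varphi$ commute with mutations, so they agree on the whole component.
\end{proof}

\section{The case of infinite global dimension}\label{secinfinite}

In this section all algebras are concentrated in degree zero. For $r\geq1$ we define two gentle algebras with vertices $1,\dots,r$.
\begin{itemize}
\item The algebra $K_r$ has arrows $\alpha_i,\beta_i:i\to i+1$ and relations $\alpha_i\alpha_{i+1}=\beta_i\beta_{i+1}=0$. Its configuration consists of $r$ consecutive translates of a plain arc.
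\item The algebra $L_r$ has arrows $\alpha_i:i\to i+1$ and $\varepsilon_i:i\to i$, and relations $\alpha_i\alpha_{i+1}=\varepsilon_i^2=0$. Its configuration consists of $r$ special arcs in consecutive slots of one line.
\end{itemize}
The global dimension of $K_r$ is finite and that of $L_r$ is infinite. So the next result implies the second theorem of the introduction.

\begin{theorem}\label{infinite}
Let $A$ and $A'$ be connected gentle algebras with isomorphic posets of silting objects. Then either $A$ and $A'$ are derived equivalent, or one of them is derived equivalent to $K_r$ and the other to $L_r$, for some $r$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the isomorphism. It respects labels by Proposition~\ref{poset}. Let $r$ be the number of labels. For $r=1$ the only algebras are $K_1$ and $L_1$, so assume $r\geq2$.

We will use the following remark. If a silting object of $A'$ has the configuration of a gentle algebra $B$, then it is a tilting complex with endomorphism algebra $B$. So $A'$ and $B$ are derived equivalent by \cite{Ri}. It is enough to find a configuration which is related to that of $B$ by mutations.

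\medskip
\textit{Step 1: Reduction to normal objects.} Call a label $x$ of $T$ \emph{finite} if $x$ meets no arc at large times. This property is preserved by $\varphi$.

A label is finite exactly when it joins two different orbits, at least one of which is a line. Indeed, a loop keeps meeting the sides it encloses. An arc with both sides on circles keeps meeting the other sides on these circles, and there are such sides by connectedness. In the remaining cases, for $j\gg0$, the mutation $\mu_x^j$ leaves every side it has met on a line.

Call a circle \emph{clean} if it carries a single side, whose arc has its other side on a line. If $x$ is finite and $j\gg0$, then $\mu_x^j$ keeps clean circles clean. It also cleans the circle containing a side of $x$, if there is one. If some circle is not clean, then by connectedness some arc joins a line to a circle which is not clean.

Starting from $A$, we can therefore mutate until our object is normal. We then continue until its image is normal too. We obtain $T$ in the component of $A$ such that $T$ and $T'=\varphi T$ are both normal.

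\medskip
\textit{Step 2: Special arcs.} Let $X$ be the set of labels which are special in $T$ but not in $T'$. Let $X'$ be the set of those which are special in $T'$ but not in $T$. Suppose that $X\cup X'\neq\emptyset$.

If $x\in X$ meets $y$, then comparing the values of $\lambda$ gives $2\nu_y=\nu'_y\,a'^2$, where primes refer to $A'$. So either $y\in X'$, or $y\in X$ and $a'=2$. The same holds with the roles of $T$ and $T'$ exchanged. By connectedness every label lies in $X\cup X'$, and in particular every label is finite. Moreover, two adjacent arcs of $X$ are plain and translates of each other in $T'$. The same holds for $X'$ in $T$.

If $X'=\emptyset$, then $T$ consists of $r$ special arcs on one line, and $T'$ consists of $r$ translates of a plain arc. Mutations bring these to the configurations of $L_r$ and $K_r$. This is the exceptional case, and $X=\emptyset$ is symmetric.

Otherwise choose adjacent arcs $x\in X$ and $y\in X'$. In $T$ the special arc $x$ meets $y$ exactly once. By Lemma~\ref{sliding}, $x$ is then plain in $T'$. Likewise $y$ is plain in $T$. So $T$ has two lines, and the arcs of $X'$ are translates of $y$ in $T$. The symmetric statement holds in $T'$.

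Suppose that $X$ contains two arcs. They are adjacent in $\mu_y^jT'$ for all $j$, since $y$ is special in $T'$. In $T$, however, we can slide $y$ past exactly one of them, and this puts them on different lines. This is a contradiction.

Hence $|X|=|X'|=1$, and both configurations consist of one plain arc and one special arc. Any two such configurations are related by sliding the special arc, so $A$ and $A'$ are derived equivalent.

We may now assume that $T$ and $T'$ have the same special arcs. Then $\varphi$ preserves the numbers $e_j$. As in Proposition~\ref{reconstruct}, it preserves the loops and their lengths.

\medskip
\textit{Step 3: The other pending arcs.} For a finite label $x$, put $\omega_x=2$ if $x$ is pending of order at least $2$ in $T$, and $\omega_x=1$ otherwise. Define $\omega'_x$ in the same way from $T'$. By Lemma~\ref{sliding},
\[\sum_{j\in\mathbb Z}e_j(x,y)=\omega_x\,I(x,y),\]
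where $I(x,y)=I(y,x)$ counts the pairs formed by a side of $x$ and a side of $y$ on a common line. So $\omega_x/\omega_y=\omega'_x/\omega'_y$ for adjacent finite labels. Removing the loops does not disconnect a configuration, so the ratio $\omega_x/\omega'_x$ is constant.

Suppose that this ratio is $2$. Then all finite arcs are pending of order at least $2$ in $T$, and plain in $T'$. In particular $T$ has a single line. For a loop $y$, the above sum would be $4$ in $T$ and at most $2$ in $T'$. So there are no loops, and the circles of $T$ have total length at least $2r$.

But the lengths of the circles do not depend on the silting object. In the configuration of $A$, every slot of every circle is occupied, and at least one of the $2r$ sides lies on a line. This is a contradiction. The ratio $1/2$ is excluded in the same way, using $A'$. So $T$ and $T'$ have the same pending arcs.

It remains to compare the orders. Let $x$ be pending of order $m\geq2$, and let $y$ be adjacent to $x$. If $y$ has one side above $x$, then the two meetings at positive times are $m-1$ apart. If $y$ has two sides above $x$, then it is a loop of known length $\ell$, and the first and last meetings are $\ell+m-1$ apart. If $y$ has no side above $x$, we use the times $j\leq0$ instead. So the orders agree.

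\medskip
By Proposition~\ref{reconstruct}, $T$ and $T'$ have isomorphic configurations. Since $T$ is obtained from $A$ by mutations, $A$ and $A'$ are derived equivalent.
\end{proof}

The exception does occur for $r=1$. We do not determine the other values of $r$ for which $\silt K_r$ and $\silt L_r$ are isomorphic.

\section{Surface algebras and an example}\label{secsurface}

Surface algebras are gentle and of finite global dimension. Combining Theorem~\ref{main} with the main theorem of \cite{AGr} gives the following.

\begin{corollary}
Let $\Lambda$ and $\Lambda'$ be the surface algebras of $(\Delta,d)$ and $(\Delta',d')$, on an unpunctured marked surface $(S,M)$ which is not a disc. The following are equivalent.
\begin{itemize}
\item[(1)] The silting quivers of $\Lambda$ and $\Lambda'$ have isomorphic connected components, one in each.
\item[(2)] There is an orientation preserving homeomorphism $\Phi$ of $S$ with $\Phi(M)=M$ and $w^\epsilon(\Delta,d)=w^{\Phi(\epsilon)}(\Delta',d')$.
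\end{itemize}
\end{corollary}

The silting quiver is thus strictly finer than the AG-invariant of \cite{AG}, which is not complete for surface algebras in positive genus \cite{Am}. If a base point is fixed, the quiver determines the algebra itself.

\begin{corollary}
Let $A$ and $A'$ be connected gentle algebras of finite global dimension. Every isomorphism between components of their silting quivers sends tilting complexes to tilting complexes. If it sends $A$ to $A'$, then $A\simeq A'$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the isomorphism is induced by a triangle equivalence.
\end{proof}

Our last example shows that the orientation of the quiver is needed for the last assertion of Theorem~\ref{main}.

\begin{example}
The Kronecker algebra $K_2$ is a surface algebra of the annulus. It has exceptional objects $E_i$, $i\in\mathbb Z$, with $\Hom(E_i,E_{i+1})=\Bbbk^2$. Its silting objects are the
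\[(i;p,q)=E_i[p]\oplus E_{i+1}[q]\qquad\text{with }p\leq q.\]
The arrows of the silting quiver are
\begin{gather*}
(i;p,q)\to(i;p,q+1),\qquad (i;p,q)\to(i;p+1,q)\ \text{ for }p<q,\\
(i;p,p)\to(i+1;p,p).
\end{gather*}
The map $(i;p,q)\mapsto(-i;p,q)$ is an automorphism of the underlying undirected graph. It preserves the arrows of the first two kinds and reverses those of the third kind. So it is induced neither by an equivalence nor by a duality.
\end{example}

\end{document}
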